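\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry,lmodern,mathrsfs,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}

\title{\scshape A short proof that weak long-range effects force at least linear chemical distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This note gives a short proof of a theorem of L\"uchtrath [J.\ Theoret.\ Probab.\ (2026)]: in a translation-invariant spatial random graph with few long edges and polynomially decaying correlations, the chemical distance is at least a constant multiple of the Euclidean distance. We replace the hierarchy of good boxes in the known proof by a two-scale inequality for a single event, obtained by cutting a path into pieces according to the number of edges used. The argument also removes the \(o(1)\) from the exponent of the error probability.

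\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 05C80}
\end{abstract}

\section{Introduction and statement of results}
How many edges does a path in a spatial random graph need in order to cover a given Euclidean distance? The least such number between two vertices is their \emph{chemical distance}. If edge lengths are bounded, it trivially grows at least linearly. If they are not, the answer depends on how often long edges appear. In long-range percolation on \(\Z^d\) with connection probabilities of order \(|x-y|^{-d\delta}\), Biskup~\cite{Biskup} found polylogarithmic distances for \(1<\delta<2\), whereas Berger~\cite{Berger} proved a linear lower bound for \(\delta>2\). Berger's renormalisation scheme was later carried over to degree-dependent first-passage percolation~\cite{KLLS}. L\"uchtrath~\cite{Lue} extended it to all translation-invariant graphs in which long edges and correlations both decay polynomially, and obtained a rate for the error probability. His theorem has since been used to prove recurrence of planar clusters~\cite{BLM}.

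The purpose of this note is to prove the theorem of~\cite{Lue}, in a slightly stronger form, by a much shorter argument. No result from the literature is used in the proof.

\paragraph{Framework.}
The setting is that of~\cite{Lue,JJL}. Let \(\G\) be a random graph with the following properties.
\begin{description}
\item[(G1)] Its vertices, which may carry marks, are located at the points of a simple point process on \(\R^d\).
\item[(G2)] Its law is invariant under translations.
\item[(G3)] Almost surely, every vertex has finite degree.
\end{description}
We identify a vertex with its location and write \(x\sim y\) for adjacency. We denote the graph distance by \(\operatorname{d}(x,y)\in\N_0\cup\{\infty\}\), the Euclidean norm by \(|\cdot|\), and the maximum norm by \(|\cdot|_\infty\). Only translations by vectors of \(\Z^d\) will be needed, so lattice models are included.

\paragraph{Quantifying long-range effects.}
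Put \(\Lambda_m(z)=z+[-m/2,m/2)^d\) and \(\Lambda_m=\Lambda_m(o)\), where \(o\) is the origin. A \emph{local event} \(\calE(\cdot)\) specifies, for each \(m\), an event \(\calE(\Lambda_m)\) determined by the subgraph induced on \(\Lambda_m\). Its translate by \(z\) is written \(\calE(\Lambda_m(z))\). The graph is \emph{polynomially mixing} with exponent \(\xi<0\) if each local event admits a constant \(C_{\mathrm{mix}}\) such that, for all large \(m\),
\begin{equation}\tag{PM}\label{PM}
 \sup_{|x|_\infty>2}\operatorname{Cov}\big(\1_{\calE(\Lambda_m)},\1_{\calE(\Lambda_m(mx))}\big)\le C_{\mathrm{mix}}\,m^{\xi}.
\end{equation}
(In~\cite{Lue} the supremum runs over \(|x|>2\), which implies~\eqref{PM}.) Long edges are measured by the events
\[
 \calL(m,n)=\{\text{there are }x,y\in\Lambda_m\text{ with }x\sim y\text{ and }|x-y|>n\},\qquad m,n\in\N.
\]
The graph has \emph{no long edges}, with exponent \(\mu<-d\), if there is a constant \(C_\calL\) such that, for all large \(n\) and all \(m\ge1\),
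\begin{equation}\tag{PL}\label{PL}
 \P(\calL(m,n))\le C_\calL\,m^d n^{\mu}.
\end{equation}

\paragraph{Main result.}
For \(\eta>0\) and \(L,m\in\N\), consider the event
\[
 \calD_L^\eta(m)=\big\{\operatorname{d}(x,y)\ge\eta|x-y|\text{ for all vertices }x\in\Lambda_L\text{ and }y\notin\Lambda_m\big\}.
\]

\begin{theorem}[Linear lower bound]\label{thm:main}
Let \(\G\) satisfy~\eqref{PM} with \(\xi<0\) and~\eqref{PL} with \(\mu<-d\). There are constants \(\eta>0\) and \(C<\infty\), depending only on the model, such that
\begin{equation}\label{eq:main}
 \P\big(\neg\calD_L^\eta(m)\big)\le C\,m^{\xi\vee(d+\mu)}\qquad\text{for all }L\in\N\text{ and }m\ge 8L.
\end{equation}
In particular, for every \(L\in\N\),
\begin{equation}\label{eq:limsup}
 \limsup_{m\to\infty}\frac{\log\P\big(\neg\calD_L^\eta(m)\big)}{\log m}\le\xi\vee(d+\mu).
\end{equation}
\end{theorem}

Statement~\eqref{eq:limsup} is~\cite[Theorem~1]{Lue}. The bound~\eqref{eq:main} has no \(o(1)\) in the exponent and allows \(L\) to grow with \(m\). In this form it is optimal up to the constant for long-range percolation, see Section~\ref{sec:examples}.

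Let us compare the two proofs. In~\cite{Berger,Lue}, good boxes are defined recursively over \(3^d\) shifted grids, and one induction shows that they are likely. A second, deterministic induction shows that paths in good boxes are long. For this, a path is decomposed into its excursions between bad sub-boxes, and each excursion is subdivided again according to the Euclidean distance travelled.

We estimate the probability of a fast path directly, and we cut the path according to the \emph{number of edges} used. If \(k\) consecutive pieces together cover much more than distance \(kr\), then the start of the first piece that covers more than \(r\) is far from the end of the last such piece. This produces two distant copies of the same event at scale \(r\), whatever the path does in between. Thus no good boxes and no path decomposition around them are needed, and a single induction remains.

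\begin{remark}[On the origin of the ideas]
Letting the ratio of successive scales grow, so that the relative losses in speed are summable, is Berger's idea~\cite{Berger}. The final reduction to paths inside a box parallels the corresponding step in~\cite{Berger,Lue}. Bounding a crossing probability by the square of one at a smaller scale, plus a long-edge term, is the method of Gou\'er\'e~\cite{Gouere}, which was adapted to the present framework in~\cite{JJL}. Those two papers concern the existence of crossings rather than their length. Recursions for crossing times of annuli are used in dependent first-passage percolation by Dewan and Gayet~\cite{DG}, under stretched-exponential decorrelation, and by Andres and Pr\'evost~\cite{AP}, under decoupling inequalities with sprinkling. Our contribution is the inequality of Lemma~\ref{lem:twoScale} and the observation that it suffices for the whole theorem.
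\end{remark}

\section{Examples}\label{sec:examples}
Our hypotheses are those of~\cite{Lue}, so~\eqref{eq:main} holds in every model for which they are verified there. We illustrate it with two standard cases, neither of which is needed for the proof. In both, the subgraphs induced on disjoint boxes are independent, so~\eqref{PM} holds for every \(\xi\).

\paragraph{Long-range percolation.}
Join \(x,y\in\Z^d\) independently, with probability bounded above and below by positive multiples of \(|x-y|^{-d\delta}\), where \(\delta>2\). A union bound gives~\eqref{PL} with \(\mu=d(1-\delta)\), and hence
\[
 \P(\neg\calD_L^\eta(m))\le Cm^{d(2-\delta)}\qquad\text{for }m\ge8L.
\]
For \(m=8L\) this is the true order. Indeed, the number of pairs \(x\in\Lambda_L\), \(y\in\Lambda_{2m}\setminus\Lambda_m\) is of order \(m^{2d}\), and each pair is at distance of order \(m\). So one of them is an edge with probability at least \(cm^{d(2-\delta)}\), and for large \(m\) such an edge violates \(\calD_L^\eta(m)\).

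\paragraph{The Boolean model.}
Attach to the points of a Poisson process of intensity \(\lambda\) balls with i.i.d.\ radii \(R\), where \(\P(R>s)\le s^{-d/\gamma}\) for some \(\gamma\in(0,1)\). Join two points if their balls meet. An edge longer than \(n\) has an end-vertex with radius larger than \(n/2\), so \(\P(\calL(m,n))\le\lambda m^d(n/2)^{-d/\gamma}\). Therefore~\eqref{eq:main} holds with exponent \(d(1-1/\gamma)\).

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofMain}
We state two auxiliary results, deduce the theorem from them, and prove them in Section~\ref{sec:proofAux}. Throughout,
\[
 \alpha:=-\big(\xi\vee(d+\mu)\big)>0\qquad\text{and}\qquad\kappa:=11d.
\]

\begin{definition}[Fast boxes]
Let \(r\in\N\), \(\theta>0\) and \(z\in\Z^d\). The box \(\Lambda_{5r}(z)\) is \emph{\(\theta\)-fast} if it contains a path with at most \(\lceil\theta r\rceil\) edges whose end-vertices are at Euclidean distance greater than \(r\). We write
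\[
 \psi(r,\theta):=\P(\Lambda_{5r}\text{ is }\theta\text{-fast}).
\]
\end{definition}

Being \(\theta\)-fast is a local event, and \(\psi(r,\theta)\) is non-decreasing in \(\theta\). By (G2), \eqref{PM} and~\eqref{PL}, there are \(r_0\) and \(C_{\mathrm{mix}}\) such that, for all \(r\ge r_0\), the bound~\eqref{PL} holds with \(n=r\), and
\begin{equation}\label{eq:mix}
 \P\big(\Lambda_{5r}(z)\text{ and }\Lambda_{5r}(z')\text{ are both }\theta\text{-fast}\big)\le\psi(r,\theta)^2+C_{\mathrm{mix}}\,r^{\xi}
\end{equation}
for all \(\theta>0\) and all \(z,z'\in\Z^d\) with \(|z-z'|_\infty>10r\). The constants can indeed be chosen independently of \(\theta\). To see this, pick for each \(r\) a value \(\theta(r)\) that maximises the left-hand side of~\eqref{PM} for the \(\theta\)-fast event up to an error \(r^\xi\), and apply~\eqref{PM} to the single local event `\(\Lambda_{5r}\) is \(\theta(r)\)-fast'.

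The first auxiliary result contains all the geometry of the multiscale argument.

\begin{lemma}[Two-scale inequality]\label{lem:twoScale}
There is a constant \(C_1\) such that, for all integers \(r\ge r_0\) and \(K>\kappa\) and all \(\theta>0\),
\[
 \psi\big(Kr,(1-\kappa/K)\theta\big)\le C_1K^{2d}\big(\psi(r,\theta)^2+r^{-\alpha}\big).
\]
\end{lemma}

The second is obtained by iterating it.

\begin{prop}\label{prop:decay}
There are \(\theta>0\) and \(C_2<\infty\) such that \(\psi(2^n,\theta)\le C_2\,2^{-\alpha n}\) for all \(n\in\N\).
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(\theta\) from Proposition~\ref{prop:decay}, put \(\eta=\theta/2\), and let \(m\ge8L\). If \(\calD_L^\eta(m)\) fails, then some \(x\in\Lambda_L\) and \(y\notin\Lambda_m\) are joined by a path with fewer than \(\eta|x-y|\) edges. Let \(w\) be a vertex of this path at maximal Euclidean distance from \(x\), and let \(r=2^n\) be such that \(r<|x-w|\le2r\). Then
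\[
 2r\ge|x-w|\ge|x-y|\ge(m-L)/2>m/4,
\]
so \(r>m/8\ge L\). Hence \(x\in\Lambda_r\), and the path, which stays within distance \(2r\) of \(x\), lies in \(\Lambda_{5r}\). Its part from \(x\) to \(w\) has fewer than \(2\eta r=\theta r\) edges, so \(\Lambda_{5r}\) is \(\theta\)-fast. Consequently,
\[
 \P\big(\neg\calD_L^\eta(m)\big)\le\sum_{n\colon2^n>m/8}\psi(2^n,\theta)\le\frac{8^\alpha C_2}{1-2^{-\alpha}}\,m^{-\alpha}.
\]
This is~\eqref{eq:main}, and~\eqref{eq:limsup} follows by taking logarithms.
\end{proof}

\section{Proof of auxiliary results}\label{sec:proofAux}

\begin{proof}[Proof of Lemma~\ref{lem:twoScale}]
Put \(k=K-\kappa\). Suppose that \(\Lambda_{5Kr}\) is \((1-\kappa/K)\theta\)-fast and that \(\calL(5Kr,r)\) does not occur. Then \(\Lambda_{5Kr}\) contains a path whose end-vertices are more than \(Kr\) apart, whose edges have length at most \(r\), and which has at most \(\lceil k\theta r\rceil\le k\lceil\theta r\rceil\) edges.

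Cut this path into \(k\) consecutive pieces of at most \(\lceil\theta r\rceil\) edges each, allowing pieces without edges. Call a piece \emph{wide} if its end-vertices are more than \(r\) apart. Since \(Kr>kr\), there is a wide piece. Let \(u\) be the initial vertex of the first wide piece and \(v\) the final vertex of the last one. The pieces before \(u\) and after \(v\) are not wide, and there are at most \(k\) of them. The triangle inequality therefore gives
\begin{equation}\label{eq:apart}
 |u-v|>Kr-kr=\kappa r.
\end{equation}

Let \(z,z'\in r\Z^d\) be such that \(u\in\Lambda_r(z)\) and \(v\in\Lambda_r(z')\). Follow the first wide piece from \(u\) until it is, for the first time, more than \(r\) away from \(u\). As no edge is longer than \(r\), this sub-path stays within distance \(2r\) of \(u\), and hence inside \(\Lambda_{5r}(z)\). So \(\Lambda_{5r}(z)\) is \(\theta\)-fast. Following the last wide piece backwards from \(v\) shows in the same way that \(\Lambda_{5r}(z')\) is \(\theta\)-fast. Moreover, \eqref{eq:apart} implies \(|u-v|_\infty>11r\), so that \(|z-z'|_\infty>10r\).

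At most \((6K)^d\) of the boxes \(\Lambda_r(z)\), \(z\in r\Z^d\), meet \(\Lambda_{5Kr}\). A union bound over \(z\) and \(z'\), together with~\eqref{PL} and~\eqref{eq:mix}, yields
\[
 \psi\big(Kr,(1-\kappa/K)\theta\big)\le C_\calL(5K)^d\,r^{d+\mu}+(6K)^{2d}\big(\psi(r,\theta)^2+C_{\mathrm{mix}}\,r^\xi\big).
\]
The claim follows with \(C_1=6^{2d}(1+C_\calL+C_{\mathrm{mix}})\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Write \(j=j(n)=\lfloor\sqrt n\rfloor\). Fix \(N\ge4\) so large that \(2^N\ge r_0\) and, for all \(n\ge N\),
\begin{equation}\label{eq:N}
 5^dC_\calL\le2^{\alpha n/2},\qquad \kappa\,2^{-j}\le n^{-2},\qquad 2C_1\,2^{(2d+\alpha)j}\le2^{\alpha n/2}.
\end{equation}
Set \(\theta_n=2^{-2N-1}(1+1/n)\). This sequence is decreasing and satisfies \(\theta_n=(1-n^{-2})\theta_{n-1}\). We show by induction that
\begin{equation}\label{eq:induction}
 \psi(2^n,\theta_n)\le2^{-\alpha n/2}\qquad\text{for all }n\ge N.
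\end{equation}

If \(N\le n\le2N\), then \(\lceil\theta_n2^n\rceil=1\), so a fast path is a single edge longer than \(2^n\). By~\eqref{PL} and the first condition in~\eqref{eq:N},
\[
 \psi(2^n,\theta_n)\le\P\big(\calL(5\cdot2^n,2^n)\big)\le5^dC_\calL\,2^{-\alpha n}\le2^{-\alpha n/2}.
\]

If \(n>2N\), then \(N\le n-j<n\), so~\eqref{eq:induction} is available at \(n-j\). The second condition in~\eqref{eq:N} gives \(2^j>\kappa\) and \(\theta_n\le(1-\kappa2^{-j})\theta_{n-j}\). We apply Lemma~\ref{lem:twoScale} with \(r=2^{n-j}\), \(K=2^j\) and \(\theta=\theta_{n-j}\), and then the third condition in~\eqref{eq:N}, to obtain
\[
 \psi(2^n,\theta_n)\le C_1\,2^{2dj}\big(\psi(2^{n-j},\theta_{n-j})^2+2^{-\alpha(n-j)}\big)\le2C_1\,2^{(2d+\alpha)j}\,2^{-\alpha n}\le2^{-\alpha n/2}.
\]
This proves~\eqref{eq:induction}.

One more application of the lemma, now with a fixed ratio, doubles the exponent. Fix \(K=2^i\ge2\kappa\) and put \(\theta=2^{-2N-2}\). For \(n\ge N+i\) we have \(\theta\le(1-\kappa/K)\theta_{n-i}\), so Lemma~\ref{lem:twoScale} and~\eqref{eq:induction} give
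\[
 \psi(2^n,\theta)\le C_1K^{2d}\big(\psi(2^{n-i},\theta_{n-i})^2+2^{-\alpha(n-i)}\big)\le2C_1K^{2d+\alpha}\,2^{-\alpha n}.
\]
Enlarging the constant covers the finitely many remaining \(n\).
\end{proof}

\end{document}
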